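# Askey-Wilson Orthogonality and Christoffel's Formula

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that the Askey-Wilson polynomials solve a $q$-Sturm-Liouville equation and satisfy their orthogonality relation, norms included. Christoffel's formula shows that, in each fixed degree, the ratio of the norm to its asserted value does not depend on the parameters, so only the Chebyshev case has to be checked. The proof uses no summation theorem, ladder relation, three term recurrence or prior evaluation of the Askey-Wilson integral. We also obtain the adjoint of the Askey-Wilson operator without principal values.

**Running title**: Askey-Wilson Orthogonality.

**1. Introduction**. The basic fact about the polynomials of Askey and Wilson [2] is their orthogonality relation. Brown, Evans and Ismail [5] derived it from a $q$-Sturm-Liouville equation and a formula for the adjoint of the Askey-Wilson divided difference operator. To find the norms they used a Rodrigues formula, the three term recurrence relation and the Jacobi triple product identity. The purpose of this note is to prove the same theorem with one division of polynomials and one elementary special case in place of these three tools.

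Throughout,

$$0<q<1,\qquad a,b,c,d\in(-1,1),\qquad r:=q^{1/2},\qquad s:=abcd.$$

As in [6], we put $(t;q)_n:=\prod_{j=0}^{n-1}(1-tq^j)$ for $0\le n\le\infty$, and $(t_1,\dots,t_k;q)_n:=\prod_i(t_i;q)_n$. We write $x=(z+1/z)/2$, with $z=e^{i\theta}$ when $x=\cos\theta$. A function $f$ of $x$ is denoted by $\breve f$ when it is regarded as a function of $z$. In particular $\sqrt{1-x^2}$ is continued as $(z-1/z)/(2i)$.

The Askey-Wilson polynomials are

$$(1.1)\quad p_n(x):=\frac{(ab,ac,ad;q)_n}{a^n}\sum_{k=0}^n\frac{(q^{-n},sq^{n-1};q)_k\,q^k}{(q,ab,ac,ad;q)_k}\,\phi_k(x),\qquad \phi_k(x):=(az,a/z;q)_k.$$

At $a=0$ one takes the limit, which will be shown to exist. The weight function is

$$(1.2)\quad w(x):=\frac{\Delta(z)\Delta(1/z)}{\sqrt{1-x^2}},\qquad \Delta(z):=\frac{(z^2;q)_\infty}{(az,bz,cz,dz;q)_\infty},$$

and it is positive on $(-1,1)$. The main theorem [5, Theorem 3.3] is the orthogonality relation

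$$(1.3)\quad \int_{-1}^1p_m(x)\,p_n(x)\,w(x)\,dx=\zeta_n\,\delta_{m,n},$$

where

$$(1.4)\quad \zeta_n:=\frac{2\pi\,(sq^{2n};q)_\infty\,(sq^{n-1};q)_n}{(q^{n+1},abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n;q)_\infty}.$$

We also reprove the two results on which [5] bases this theorem. Both concern the operator

$$(1.5)\quad (\mathcal D_qf)(x):=\frac{2\,[\breve f(rz)-\breve f(z/r)]}{(r-1/r)(z-1/z)}.$$

Let $H_\nu$ be the space of functions $f$ for which $\breve f(z)=\breve f(1/z)$ is analytic in a neighbourhood of $q^\nu\le|z|\le q^{-\nu}$. Put $\langle f,g\rangle:=\int_0^\pi f\,\overline g\,d\theta$ and $x_0:=(r+1/r)/2$. In Section 2 we show that, for $f,g\in H_{1/2}$,

$$(1.6)\quad \langle\mathcal D_qf,g\rangle+\Big\langle f,\sqrt{1-x^2}\,\mathcal D_q\frac{g}{\sqrt{1-x^2}}\Big\rangle=\frac{\pi r}{1-q}\Big[f(x_0)\overline{g(1)}-f(-x_0)\overline{g(-1)}\Big].$$

This is [5, (1.12)].

Section 3 contains the whole proof of (1.3) and does not depend on Section 2. Let $v$ be the weight (1.2) with parameters $ar,br,cr,dr$. On the way to (1.3) we show that

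$$(1.7)\quad \frac1w\,\mathcal D_q(v\,\mathcal D_qy)=\lambda y$$

has the solutions

$$(1.8)\quad y=p_n,\qquad \lambda=\frac{4q}{(1-q)^2}(1-q^{-n})(1-sq^{n-1}),\qquad n=0,1,\dots,$$

and, up to constant factors, no other polynomial solutions. This is [5, (1.15) and Theorem 3.4].

Earlier proofs of (1.3) treat the integral $\int w\,dx$ as a separate problem. They reach the higher degrees through the $q$-Saalschütz sum [2], [4], [6], through shift operators [5], [8], or through an affine Hecke algebra [10]; see also [3]. Askey [1] evaluated the integral from its behaviour under $a\mapsto aq$ and an elementary special case, and related arguments appear in [8], [11] and [13]. Our observation is that Christoffel's classical formula [12, Theorem 2.5] supplies the functional equation for this argument in every degree at once. Section 4 gives a closer comparison and further credits.

**2. $q$-Integration By Parts**. The two integrands in (1.6) add up to a $q$-difference, so the formula is one application of the residue theorem.

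**Proof of (1.6)**. The space $H_{1/2}$ is closed under $g\mapsto\overline g$, and both sides are conjugate linear in $g$. We may therefore take $g$ real on $[-1,1]$. Put $u(z):=\breve g(z)/(z-1/z)$. On the unit circle $\overline{u(rz)}=-u(z/r)$, so $u(rz)-u(z/r)$ is real there. Apart from the factor $2/(r-1/r)$, the sum of the two integrands is

$$[\breve f(rz)-\breve f(z/r)]\,u(z)+\breve f(z)\,[u(rz)-u(z/r)]=K(rz)-K(z),$$

where

$$K(z):=\breve f(z)\,u(z/r)+\breve f(z/r)\,u(z).$$

This sum is invariant under $z\mapsto1/z$. It is analytic near the unit circle, because $\breve f(rz)-\breve f(z/r)$ vanishes at $z=\pm1$. We may thus integrate it over $|z|=\rho$ with $\rho$ slightly larger than $1$, and the left side of (1.6) becomes

$$\frac{1}{1/r-r}\left(\oint_{|z|=\rho}-\oint_{|z|=r\rho}\right)K(z)\,\frac{dz}{iz}.$$

Between these circles $K(z)/z$ can have poles only at $z=\pm1$, where its residues are $\pm\frac12f(\pm x_0)g(\pm1)$. This gives (1.6). $\square$

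The Green's formula of [5] is a special case. Let $p$ be real with $p/\sqrt{1-x^2}\in H_{1/2}$, and let $f,y\in H_1$. Then $g=\sqrt{1-x^2}\,p\,\mathcal D_qy$ lies in $H_{1/2}$ and vanishes at $\pm1$. Hence

$$\int_{-1}^1 f\;\overline{\mathcal D_q(p\,\mathcal D_qy)}\,dx=-\int_{-1}^1p\;\mathcal D_qf\;\overline{\mathcal D_qy}\,dx,$$

and the right side is a Hermitian form in $f$ and $y$.

**3. The $q$-Sturm-Liouville Problem and the Norms**. For a polynomial $f$ define

$$(3.1)\quad Lf:=A(z)\,[\breve f(qz)-\breve f(z)]+A(1/z)\,[\breve f(q/z)-\breve f(z)],$$

where

$$A(z):=\frac{\Delta(qz)}{\Delta(z)}=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}.$$

Up to a constant, this is the operator in (1.7) written out. Indeed, (1.2) gives $\breve v(rz)=-2i\,(rz-1/(rz))\,\Delta(qz)\Delta(1/z)$. So $V:=v\,\mathcal D_qf$ satisfies

$$\breve V(rz)=\frac{-4i}{r-1/r}\,\Delta(qz)\Delta(1/z)\,[\breve f(qz)-\breve f(z)],\qquad \breve V(z/r)=-\breve V(r/z),$$

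and (1.5) yields

$$(3.2)\quad \frac1w\,\mathcal D_q(v\,\mathcal D_qf)=-\frac{4q}{(1-q)^2}\,Lf.$$

From now on we work only with $L$ and the bilinear form

$$(f,g):=\int_{-1}^1fg\,w\,dx=\frac12\int_{-\pi}^{\pi}\breve f(z)\,\breve g(z)\,\Delta(z)\Delta(1/z)\,d\theta.$$

Call a polynomial *monic* if its leading term is a power of $2x$. Let $P_n$ be the monic orthogonal polynomial of degree $n$ for this form, and put $h_n:=(P_n,P_n)$. The moments of $w$ are continuous symmetric functions of $(a,b,c,d)\in(-1,1)^4$. By the Gram-Schmidt process, so are $h_n$ and the coefficients of $P_n$.

**Lemma 3.1** *For all polynomials $f$ and $g$ we have $(Lf,g)=(f,Lg)$.*

**Proof**. The two terms of (3.1) are exchanged by $\theta\mapsto-\theta$, so

$$(Lf,g)=\int_{-\pi}^{\pi}\Delta(qz)\breve f(qz)\;\Delta(1/z)\breve g(1/z)\,d\theta-\int_{-\pi}^{\pi}\Delta(qz)\Delta(1/z)\,\breve f(z)\breve g(z)\,d\theta.$$

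The functions $\Delta\breve f=\sum F_kz^k$ and $\Delta\breve g=\sum G_kz^k$ are analytic in a punctured disc of radius greater than $1$. The first integral therefore equals $2\pi\sum q^kF_kG_k$. Thus both integrals are symmetric in $f$ and $g$. $\square$

We next identify the eigenfunctions. Put

$$\epsilon_n:=(q^{-n}-1)(1-sq^{n-1}),\qquad \kappa_n:=(sq^{n-1};q)_n.$$

Since $|s|<1$, we have $\kappa_n\ne0$ and

$$(3.3)\quad \epsilon_k-\epsilon_n=q^{-k}(1-q^{k-n})(1-sq^{n+k-1})\ne0\qquad(k\ne n).$$

**Theorem 3.2** *We have $Lp_n=\epsilon_np_n$ and $p_n=\kappa_nP_n$. The polynomial solutions of (1.7) are exactly the constant multiples of those in (1.8).*

**Proof**. Assume first that $a\ne0$. Let $k\ge1$ and $t:=aq^{k-1}$. Taking out the common factors gives

$$\breve\phi_k(qz)-\breve\phi_k(z)=(1-q^{-k})\,\frac{t\,(1-qz^2)}{z}\,(aqz,a/z;q)_{k-1}.$$

Since $(1-az)(aqz,a/z;q)_{k-1}=(1-tz)\,\phi_{k-1}$, it follows that

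$$L\phi_k=(1-q^{-k})\,[B(z)+B(1/z)]\,\phi_{k-1},\qquad B(z):=\frac{t\,z^{-2}(1-tz)(1-bz)(1-cz)(1-dz)}{z^{-1}-z}.$$

Over the denominator $z^{-1}-z$, the numerator of $B(z)+B(1/z)$ is $t(1-tbcd)(z^{-2}-z^2)$ plus a constant multiple of $z^{-1}-z$. So $B(z)+B(1/z)$ equals $t(1-tbcd)(z+1/z)$ plus a constant. We find the constant at $z=t$, where $B(1/z)=0$:

$$(3.4)\quad B(z)+B(1/z)=(1-bt)(1-ct)(1-dt)-(1-tbcd)(1-tz)(1-t/z).$$

Therefore $L\phi_0=0$ and, for $k\geq 1$,

$$(3.5)\quad L\phi_k=\epsilon_k\phi_k-\mu_k\phi_{k-1},\qquad \mu_k:=(q^{-k}-1)(1-abq^{k-1})(1-acq^{k-1})(1-adq^{k-1}).$$

Hence $y=\sum c_k\phi_k$ satisfies $Ly=\epsilon_ny$ provided that $\mu_{k+1}c_{k+1}=(\epsilon_k-\epsilon_n)c_k$ for all $k\geq 0$. By (3.3) this condition reads

$$c_{k+1}=\frac{q\,(1-q^{k-n})(1-sq^{n+k-1})}{(1-q^{k+1})(1-abq^k)(1-acq^k)(1-adq^k)}\,c_k.$$

The coefficients in (1.1) satisfy it, so $Lp_n=\epsilon_np_n$.

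The leading term of $\phi_n$ is $(-a)^nq^{n(n-1)/2}(2x)^n$, and $(q^{-n};q)_n=(-1)^nq^{-n(n+1)/2}(q;q)_n$. So the leading term of $p_n$ is $\kappa_n(2x)^n$. By Lemma 3.1 and (3.3) the $p_n$ are mutually orthogonal, and thus $p_n=\kappa_nP_n$.

As $P_n$ is continuous in the parameters, $p_n$ has a limit when $a\to0$, and both identities persist in the limit. Finally, the $p_n$ form a basis of the polynomials and have distinct eigenvalues. Every polynomial eigenfunction of $L$ is therefore a multiple of one of them, and (3.2) gives the last assertion. $\square$

It remains to find the norms.

**Theorem 3.3** *The orthogonality relation (1.3) holds for all $a,b,c,d\in(-1,1)$.*

**Proof**. Fix $n\ge0$. By Theorem 3.2 we need only show that $h_n$ equals

$$(3.6)\quad \eta_n:=\frac{\zeta_n}{\kappa_n^2}=\frac{2\pi\,(sq^{2n};q)_\infty}{\kappa_n\,(q^{n+1},abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n;q)_\infty}.$$

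Let $a\ne0$, and let a superscript $+$ indicate that $a$ is replaced by $aq$. Then $w^+=\phi_1w$, where $\phi_1=1-2ax+a^2$. At the zero $\xi=(a+1/a)/2$ of $\phi_1$ only the term $k=0$ of (1.1) survives, so

$$P_n(\xi)=\frac{(ab,ac,ad;q)_n}{a^n\kappa_n}\ne0.$$

Put $\gamma:=P_{n+1}(\xi)/P_n(\xi)$. Following Christoffel, we divide by $\phi_1$ and write

$$a\,(\gamma P_n-P_{n+1})=\phi_1S,$$

where $S$ is a monic polynomial of degree $n$. Orthogonality, first for $w^+$ and then for $w$, gives

$$(3.7)\quad h_n^+=\int_{-1}^1S\,P_n^+\,w^+\,dx=a\int_{-1}^1(\gamma P_n-P_{n+1})\,P_n^+\,w\,dx=a\gamma\,h_n.$$

On the other hand $(1-sq^{2n})\kappa_n^+=\kappa_{n+1}$, so (3.6) gives

$$\frac{\eta_n^+}{\eta_n}=(1-abq^n)(1-acq^n)(1-adq^n)\,\frac{\kappa_n}{\kappa_{n+1}}=a\gamma.$$

Thus $h_n/\eta_n$ is unchanged by $a\mapsto aq$, and this is trivially true at $a=0$ as well. By symmetry the same holds for $b$, $c$ and $d$. Multiply all four parameters by $q^j$ and let $j\to\infty$. By continuity $h_n/\eta_n$ equals its value at the origin, so it is constant on $(-1,1)^4$.

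We compute the constant at $(a,b,c,d)=(r,-r,q,-q)$. Pairing factors shows that

$$(3.8)\quad (t,-t,rt,-rt;q)_\infty=(t^2;q)_\infty.$$

With $t=rz$ this gives $\Delta(z)=1-z^2$, so the measure is $4\sin^2\theta\,d\theta$ on $[0,\pi]$. Hence $P_n=\sin(n+1)\theta/\sin\theta$ and $h_n=2\pi$. Now let $t=q^{n+1}$. Since $s=q^3$, we have $\kappa_n=(qt;q)_\infty/(t^2;q)_\infty$, and (3.8) gives

$$\eta_n=2\pi\,\frac{(t^2;q)_\infty}{(t,-t,rt,-rt;q)_\infty}\cdot\frac{(qt^2;q)_\infty}{(rt,-rt,qt,-qt;q)_\infty}=2\pi.$$

The constant is $1$, and the theorem is proved. $\square$

**4. Remarks**. The results above are known, and so are the individual devices. Deducing orthogonality from the symmetry and triangularity of $L$ is standard, also in several variables [9]. The two term action (3.5) is the computation behind [5, Theorem 3.4], and (3.4) corresponds to (3.16) of that paper. Formula (3.7) is the classical norm relation for kernel polynomials, and the relation $w^+=\phi_1w$ is already exploited in [2]. What we offer is the use of (3.7) to carry out Askey's argument [1] at an arbitrary fixed degree. We have not found this proof of (1.4) in the literature.

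The saving can be measured against the two shortest earlier routes known to us.

The first route evaluates the integral and then applies the $q$-Saalschütz sum. The short evaluation by Wilf and Zeilberger [13] needs the identity (3.4), a shift of contour, the iteration $a\mapsto aq$ and a normalization; see the account in [11, §2]. This settles only the case $m=n=0$. One must still prove the $q$-Saalschütz sum and apply it to the integrals of $p_n$ against $(bz,b/z;q)_j$, and (1.7) requires a further argument. Section 3 uses the same four ingredients, with Lemma 3.1 in place of the shift of contour. It obtains (1.3) in all degrees, together with (1.7), without summing any series.

The second route, that of Kalnins and Miller [8], is the closest in spirit; see also [7]. It uses four first order shift operators, whose actions on the polynomials and whose adjointness relations have to be established. Here there is one operator, and its action is computed only on the products $\phi_k$. The norm computation takes from (1.1) nothing but its leading coefficient and its term $k=0$.

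Two familiar supplements come at no extra cost. The identity $p_n=\kappa_nP_n$ shows that $p_n$ is symmetric in $a,b,c,d$, which is the Sears transformation (compare [4]). Also, (1.1) is a polynomial in $b,c,d$, so by this symmetry it is a polynomial in all four parameters. Both sides of (1.3) are then holomorphic for $|a|,|b|,|c|,|d|<1$, and the identity theorem extends (1.3) to all such complex parameters.
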